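\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\risom{\overset{\sim}{\rightarrow}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\sA{{\mathscr A}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sK{{\mathscr K}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\sQ{{\mathscr Q}}
\def\tE{\widetilde{\mathscr E}}
\def\fg{{\mathfrak g}}
\def\rk{\operatorname{rk}}
\def\ord{\operatorname{ord}}
\def\gr{\operatorname{gr}}
\def\Sec{\operatorname{Sec}}
\def\Hom{\operatorname{Hom}}
\def\SL{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
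\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Frames and limit linear series]{Frames and limit linear series in
rank $2$ with special determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the smoothing theorem of Osserman and Teixidor i
Bigas for rank-$2$ limit linear series with special determinant. In place
of linked symplectic Grassmannians, we deform a basis of sections one member
at a time and apply Serre duality. We take the adapted bases in the
definition of chain-adaptability to match at the nodes, and show by an
example that the theorem is false without this requirement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Brill-Noether theory in rank $2$ studies $\fg^k_{2,d}$s on a curve of genus
$g$, that is, vector bundles of rank $2$ and degree $d$ equipped with a
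$k$-dimensional space of sections. When the determinant is fixed to be a
special line bundle $\sL$, the usual determinantal count $\rho-g$
underestimates the dimension of their moduli stack. Bertram and Feinberg
\cite{BF} and Mukai \cite{Muk} for the canonical bundle, and Osserman
\cite{Os1} for other special determinants, found the better lower bound
$$\rho_{\sL}:=\rho-g+\binom{k}{2}=3g-3+k(\chi-k)+\binom{k}{2},
\qquad \chi:=d+2-2g.$$

One way to produce components of this dimension is by degeneration, using
the limit linear series of Eisenbud and Harris \cite{EH} as extended to
higher rank by Teixidor i Bigas \cite{Te1}, \cite{Te2}. This requires a
smoothing theorem which accounts for the term $\binom{k}{2}$. Osserman and
Teixidor i Bigas treated curves with two components in \cite{OT1} and
arbitrary chains in Theorem 1.1 of \cite{OT2}, and the latter result was
applied further by Zhang \cite{Zh}. Our purpose is to prove it directly.

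\begin{thm}\label{thm:main}
Let $X_0$ be a chain of smooth projective curves of total genus $g$, and
let $\sL_0$ be a special line bundle of degree $d$ on $X_0$. Suppose we have
a $k$-dimensional limit linear series of rank $2$ and determinant $\sL_0$
which is chain-adaptable, with adapted bases matching at the nodes, and
suppose that the stack of limit linear series of determinant $\sL_0$ has
dimension at most $\rho_{\sL}$ at this point.

If $X$ is a general curve of genus $g$ and $\sL$ is a general special line
bundle of degree $d$ on $X$, then the stack of $\fg^k_{2,d}$s on $X$ with
determinant $\sL$ has a nonempty open substack of pure dimension
$\rho_{\sL}$. If the limit linear series is $\ell$-semistable (respectively,
$\ell$-stable), this substack may be taken in the semistable (respectively,
stable) locus.
\end{thm}

The words ``matching at the nodes'' need comment. Definition 7.8 of
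\cite{OT2} asks only for an adapted basis on each component separately. In
rank $1$ such bases match after rescaling. In rank $2$ this can fail, on
chains with at least four components, and read literally the theorem of
\cite{OT2} is then false.

\begin{prop}\label{prop:example}
Let $k=3$ and $d=g\geq 53$. There are a chain of four complex curves, a
special line bundle on it, and an $\ell$-stable limit linear series with
this determinant which has an adapted basis on each component, and at which
the stack of limit linear series has dimension exactly $\rho_{\sL}=-3$.
However, a general curve of genus $g$ has no semistable $\fg^3_{2,g}$ with
general special determinant.
\end{prop}

Thus some correction to the printed statement is unavoidable. No case
reached by the original argument is lost. That argument uses
chain-adaptability only to obtain a simple linked linear series at which the
stack of linked linear series has the expected dimension, and our proof
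works equally well from that hypothesis; see Remark \ref{rem:linked}.

The proof in \cite{OT2} develops linked alternating and symplectic forms
and the associated Grassmannians. It also rests on the moduli stacks and
comparison theorems of \cite{Os2}. We need none of these. The matching bases
form $k$ sections $s_1,\dots,s_k$, each of its own twist of the bundle, and
we deform these sections in turn. When we come to $s_j$, wedging with
$s_1,\dots,s_{j-1}$ gives $j-1$ independent maps to the dualizing sheaf. By
Serre duality, $j-1$ of the equations for deforming $s_j$ are then
redundant, and the sum of these savings is $\binom{k}{2}$. On $X_0$, the
choice of the sections adds at most $k^2$ parameters to those of the limit
linear series. Comparing the two counts proves the theorem.

Several ingredients have precedents. Frames appear already in the smoothing
theorem of \cite{EH}. Generating a series by $k$ sections in different
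multidegrees is the idea behind the simple points of \cite{Os2}; for
chain-adaptable series in rank $1$, see also \S 4 of \cite{LOTZ} and
\cite{Mun}. Our pairings between twists are those used in the proof of
Theorem 7.14 of \cite{OT2}. Discarding equations by means of a surjection
from the obstruction space is the principle of semiregularity \cite{Bl} and
of cosections \cite{KL}. The simplification comes from applying this
principle to individual sections instead of to subspaces.

Sections \ref{sec:prelim}--\ref{sec:smoothing} contain the whole proof of
Theorem \ref{thm:main}. Section \ref{sec:discussion} discusses the matching
condition, and Proposition \ref{prop:example} is proved in Appendix
\ref{app:example}.

\section{Preliminaries}\label{sec:prelim}

We first recall the definitions, measuring all orders of vanishing with
respect to a single vector bundle.

\begin{sit}\label{sit:basic}
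We work over an algebraically closed field $K$ of any characteristic. The
curve $X_0$ has smooth components $Y_1,\dots,Y_n$, with $Q_v\in Y_v$ glued
to $P_{v+1}\in Y_{v+1}$ to form the node $N_v$. We fix local parameters
$x_v$ at $Q_v$ and $y_v$ at $P_{v+1}$. The line bundle $\sL_0$ is
\textbf{special}, meaning that it has a map to $\omega_{X_0}$ which is
nonzero on every component. Equivalently, $\sL_0\cong\omega_{X_0}(-R_0)$ for
an effective Cartier divisor $R_0$, which may meet the nodes.
\end{sit}

\begin{notn}\label{notn:twist}
Let $\sE$ be a vector bundle on $X_0$ and let $h=(h^1,\dots,h^n)\in\ZZ^n$.
The \textbf{twist} $\sE(h)$ is the vector bundle with the following local
sections. They are tuples $s=(s^v)_v$ of rational sections of the
$\sE|_{Y_v}$, regular away from the nodes, such that for each $v<n$ and
$a=h^{v+1}-h^v$, the sections $x_v^{a}s^v$ and $y_v^{-a}s^{v+1}$ are regular
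at $N_v$ and have the same value there. We call $s^v$ the \textbf{aspect} of
$s$ on $Y_v$. Twisting preserves the total degree.
\end{notn}

Let $V$ be a finite-dimensional space of rational sections of a bundle $\sE$
on a smooth curve, and let $P$ be a point. The coefficients in degree $a$ of
the elements of $V$ of order at least $a$ at $P$ form a subspace
$\gr^a_PV\subseteq\sE|_P$. The \textbf{vanishing sequence} of $V$ at $P$
lists each $a$ with multiplicity $\dim\gr^a_PV$. A basis of $V$
\textbf{realizes} this sequence if its orders at $P$ are the terms of the
sequence. This happens exactly when the members of each given order have
independent leading coefficients. In that case, the order of a linear
combination is the least order of a member occurring in it.

\begin{defn}\label{def:lls}
A \textbf{refined limit linear series} of rank $2$ and determinant $\sL_0$
consists of a rank-$2$ bundle $\sE$ on $X_0$, an isomorphism
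$\psi:(\det\sE)(c)\risom\sL_0$, and $k$-dimensional spaces $V^v$ of rational
sections of the $\sE|_{Y_v}$, regular away from the nodes, such that
\begin{equation}\label{eq:refined}
\gr^{-a}_{Q_v}V^v=\gr^{a}_{P_{v+1}}V^{v+1}\quad\text{in }\sE|_{N_v}
\qquad\text{for all }v<n\text{ and all }a.
\end{equation}
Here $c\in\ZZ^n$ is fixed. One also fixes integers $b,\alpha_v,\beta_v$ with
$\beta_v+\alpha_{v+1}=b$ and $\alpha_1=\beta_n=0$, sets
$\sE^v=\sE|_{Y_v}(\alpha_vP_v+\beta_vQ_v)$, and requires
\begin{equation}\label{eq:bounds}
V^v\subseteq H^0(Y_v,\sE^v),\qquad H^0(Y_v,\sE^v(-(b+1)N))=0
\text{ for each node }N\in Y_v.
\end{equation}
The series is \textbf{$\ell$-semistable} (respectively,
\textbf{$\ell$-stable}) if every subsheaf $\sF\subseteq\sE$ having rank $1$
on each component satisfies $\chi(\sF)\leq\chi/2$ (respectively,
$\chi(\sF)<\chi/2$).
\end{defn}

This restates Definitions 7.3, 7.5 and 7.16 of \cite{OT2}. Our $\sE$ is the
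bundle of multidegree $w_0$ there, and so incorporates the gluing maps. Our
orders at $P_v$ and $Q_v$ are smaller than theirs by $\alpha_v$ and
$\beta_v$. Refined series form an open substack $\cG$ of the stack of all
limit linear series, and the vanishing sequences at the nodes are locally
constant on $\cG$. As only its dimension matters, we regard $\cG$ as a
reduced, locally closed substack of the stack of all tuples
$(\sE,\psi,(V^v)_v)$ with $V^v\subseteq H^0(Y_v,\sE^v)$.

\begin{defn}\label{def:frame}
An \textbf{adapted frame} for a refined limit linear series is a choice of
basis $s^v_1,\dots,s^v_k$ of each $V^v$ such that for every $v<n$:
\begin{itemize}
\item[(I)] the bases of $V^v$ and $V^{v+1}$ realize the vanishing sequences
at $N_v$, and there are integers $a^v_1\leq\dots\leq a^v_k$ with
$\ord_{Q_v}s^v_i=-a^v_i$ and $\ord_{P_{v+1}}s^{v+1}_i=a^v_i$;
\item[(II)] for each $i$, the sections $s^v_i$ and $s^{v+1}_i$ have the same
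leading coefficient in $\sE|_{N_v}$.
\end{itemize}
\end{defn}

Bases satisfying (I) are the adapted bases of \cite{OT2}, and (II) is the
matching condition. Thus the series in Theorem \ref{thm:main} is one which
has an adapted frame. Proportionality would suffice in (II), since we can
rescale along the chain. In particular, the choice of local parameters is
immaterial.

Given an adapted frame, define $h_i\in\ZZ^n$ by $h_i^1=0$ and
$h_i^{v+1}=h_i^v+a_i^v$. Then $s_i:=(s_i^v)_v$ is a global section of
$\sE(h_i)$. The ordering in (I) is used only in the following lemma.

\begin{lem}\label{lem:fiber}
For a series with an adapted frame, each of the spaces
$$W_j:=\{\sigma\in H^0(X_0,\sE(h_j)):\sigma^v\in V^v\text{ for all }v\}$$
has dimension at most $k$.
\end{lem}

\begin{proof}
Given $\sigma\in W_j$, write $\sigma^v=\sum_i\lambda^v_is^v_i$. The
conditions at $N_v$ in Notation \ref{notn:twist} say that
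$$\lambda_i^{v+1}=0\ \text{ if }a^v_i<a^v_j,\qquad
\lambda_i^{v}=\lambda_i^{v+1}\ \text{ if }a^v_i=a^v_j,\qquad
\lambda_i^{v}=0\ \text{ if }a^v_i>a^v_j.$$
For $i\leq j$ the third case never occurs, so $\lambda_i^1$ determines all
the $\lambda_i^v$. For $i>j$ the first case never occurs, so $\lambda_i^n$
determines them.
\end{proof}

\section{Sections and special line bundles in families}\label{sec:families}

The next lemma is the source of the term $\binom{k}{2}$.

\begin{lem}\label{lem:sections}
Let $\pi:\cX\to T$ be a flat projective family of connected nodal curves,
with $T$ of finite type over $K$. Let $\sF$ be a vector bundle on $\cX$ with
Euler characteristic $\chi$ on the fibers. Then the functor
$T'\mapsto H^0(\cX_{T'},\sF_{T'})$ is represented by a $T$-scheme
$\Sec(\sF)$ of finite type.

Suppose that $\phi_1,\dots,\phi_m:\sF\to\omega_{\cX/T}$ are linearly
independent on the fiber over a closed point $p\in T$. Then for every closed
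point $z\in\Sec(\sF)$ over $p$,
$$\dim_z\Sec(\sF)\geq\dim_pT+\chi+m.$$
\end{lem}

\begin{proof}
Both assertions are local on $T$. We may therefore assume that there is a
map $\partial:\sK^0\to\sK^1$ of free modules of finite rank whose kernel and
cokernel compute the cohomology of $\sF$ after any base change (\S 5 of
\cite{Mum}). Then $\rk\sK^0-\rk\sK^1=\chi$, and $\Sec(\sF)$ is the zero
scheme of $\partial$ in the total space of $\sK^0$. The $\phi_i$ induce
$$\tau:\sK^1\twoheadrightarrow R^1\pi_*\sF\longrightarrow
(R^1\pi_*\omega_{\cX/T})^{\oplus m}=\sO_T^{\oplus m},$$
with $\tau\circ\partial=0$. Serre duality identifies
$\Hom(\sF_p,\omega_{\cX_p})$ with the dual of $H^1(\cX_p,\sF_p)$, so $\tau$
is surjective at $p$. Near $p$, the map $\partial$ thus takes values in the
free direct summand $\ker\tau$, and its zero scheme is defined by
$\rk\sK^1-m$ equations. Krull's height theorem gives the bound.
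\end{proof}

We next choose a family large enough to contain a general curve with a
general special line bundle.

\begin{lem}\label{lem:family}
There exist a smooth irreducible variety $B$, a function $t$ on $B$
vanishing at a point $0$, a flat projective family of nodal curves
$\cX\to B$ with fiber $X_0$ over $0$, and a relative effective Cartier
divisor $R$ extending $R_0$, such that:
\begin{itemize}
\item[(i)] the divisor of $t$ on $\cX$ is a sum $D_1+\dots+D_n$ of effective
Cartier divisors with $D_v\cap X_0=Y_v$;
\item[(ii)] the fibers over $\{t\neq0\}$ are smooth, and the resulting map
from $\{t\neq0\}$ to the stack of smooth genus-$g$ curves with an effective
divisor of degree $2g-2-d$ is smooth.
\end{itemize}
\end{lem}

\begin{proof}
Add marked points to make $X_0$ stable, and take an \'etale chart $\Delta$
of the stack of stable pointed curves at $X_0$. By \cite{DM} and \cite{Kn},
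after shrinking $\Delta$ there is a smooth map
$(t_1,\dots,t_{n-1}):\Delta\to{\mathbb A}^{n-1}$ such that the universal
curve is given \'etale locally at $N_v$ by $xy=t_v$. Make the base change
$t_v=u_vt$, where $(u,t)\in{\mathbb G}_m^{n-1}\times{\mathbb A}^1$. The new
base and total space are smooth over $K$, and the base is smooth over
$\Delta$ where $t\neq0$. All the nodes persist over $t=0$. After passing to
an \'etale neighborhood, the components of the divisor of $t$ therefore
correspond to the $Y_v$, which gives (i).

Now let $B$ be a small connected neighborhood of $R_0$ in the scheme of
relative effective Cartier divisors of this family. That scheme is smooth
over the base: a divisor on a curve has finite support, so it can be lifted
to a thickening by lifting a local equation at each of its points. Hence (i)
is preserved and (ii) holds.
\end{proof}

For a bundle $\tE$ on $\cX$, or on a base change of $\cX$, set
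$\tE(h)=\tE\otimes\sO_{\cX}(\sum_vh^vD_v)$. This extends Notation
\ref{notn:twist}, the aspects of a local section $s$ being
$s^v=(t^{h^v}s)|_{Y_v}$. To see this, take $x_v$ and $y_v$ to be local
equations for $D_{v+1}$ and $D_v$ at $N_v$ with $x_vy_v=t$. Then
$s=y_v^{-h^v}x_v^{-h^{v+1}}\sigma$ with $\sigma$ a regular section of $\tE$.
For $a=h^{v+1}-h^v$ we get $x_v^as^v=\sigma|_{Y_v}$ and
$y_v^{-a}s^{v+1}=\sigma|_{Y_{v+1}}$, as required.

\section{The smoothing theorem}\label{sec:smoothing}

We now introduce the space of tuples of sections and bound its dimension
from both sides.

\begin{sit}\label{sit:Z}
Take the family of Lemma \ref{lem:family}, and set
$\sL=\omega_{\cX/B}(-R)$. Let $\cM$ be the stack over $B$ of rank-$2$
bundles $\sF$ with an isomorphism $(\det\sF)(c)\risom\sL$. Deformations of
such a pair are governed by the cohomology of the trace-free endomorphisms,
so $\cM$ is smooth over $B$ of relative dimension $3g-3$. Given a point
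$(\sE,\psi)$ of $\cM$ over $0$, choose a scheme $S$ of finite type, a smooth
map $S\to\cM$ of relative dimension $e$, and a closed point $p\in S$ over
$(\sE,\psi)$. Let $\tE$ be the universal bundle on $\cX_S$. Given
$h_1,\dots,h_k\in\ZZ^n$, set
$$Z^{(j)}=\Sec(\tE(h_1))\times_S\dots\times_S\Sec(\tE(h_j)),\qquad
Z=Z^{(k)},\qquad \delta=\rho_{\sL}+e+k^2.$$
\end{sit}

\begin{prop}\label{prop:lower}
Let $z=(p,s_1,\dots,s_k)$ be a closed point of $Z$ such that for each $v$,
the aspects $s_1^v,\dots,s_k^v$ are linearly independent over $K$. Then
$\dim_zZ\geq\dim B+\delta$.
\end{prop}

\begin{proof}
For $i<j$, let $m_{ij}$ be the largest coordinate of $h_i+h_j-c$. Wedge
product, the determinant isomorphism and the inclusion
$\sL\subseteq\omega$ give a pairing
$$\langle\,,\rangle_{ij}:\tE(h_i)\otimes\tE(h_j)\longrightarrow
\omega(h_i+h_j-c)\xrightarrow{\ t^{m_{ij}}\ }\omega,$$
where $\omega$ is the relative dualizing sheaf. On $X_0$, this pairing
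vanishes along $Y_v$ unless the maximum $m_{ij}$ is attained at $v$. If it
is attained at $v$, the pairing is $(s,s')\mapsto s^v\wedge s'^v$ at the
generic point of $Y_v$. Here $\det\sE$ is identified with $\omega_{X_0}$ at
that point by $\psi$ and the map $\sL_0\to\omega_{X_0}$, independently of
$i$ and $j$.

Fix $j$. We claim that the maps
$\langle s_i,\cdot\rangle_{ij}:\sE(h_j)\to\omega_{X_0}$, for $i<j$, are
linearly independent. Suppose that
$\sum_i\lambda_i\langle s_i,\cdot\rangle_{ij}=0$, and let $I_v$ be the set
of $i<j$ for which $m_{ij}$ is attained at $v$. The wedge product is
nondegenerate in rank $2$, so restricting to $Y_v$ gives
$\sum_{i\in I_v}\lambda_is_i^v=0$. Hence $\lambda_i=0$ for $i\in I_v$. Every
$i<j$ lies in some $I_v$, which proves the claim.

Over $Z^{(j-1)}$, pairing with the $j-1$ universal sections extends these
maps to the whole family. By Lemma \ref{lem:sections}, the local dimension
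at the image of $z$ increases by at least $\chi+j-1$ from $Z^{(j-1)}$ to
$Z^{(j)}$. Starting from $Z^{(0)}=S$, we obtain
\[\dim_zZ\geq(\dim B+3g-3+e)+k\chi+\binom{k}{2}=\dim B+\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An adapted frame for the given series $(\sE,\psi,(V^v)_v)$ provides vectors
$h_i$ and a point $z=(p,s_1,\dots,s_k)$ as in Proposition \ref{prop:lower}.

We first bound the fiber $Z_0$ of $Z$ over $0\in B$. Consider the following
conditions on a point $(p',\sigma_1,\dots,\sigma_k)$ of $Z_0$:
\begin{itemize}
\item the aspects of the $\sigma_i$ are independent on each $Y_v$;
\item for each $v$ and $a$, the $\sigma_i$ with $a_i^v=a$ have independent
values at $N_v$;
\item the bundle satisfies the vanishing in \eqref{eq:bounds}.
\end{itemize}
They define an open neighborhood $U$ of $z$ in $Z_0$. On $U$, the spans of
the aspects have the same vanishing sequences at the nodes as the $V^v$, and
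they satisfy \eqref{eq:refined} and \eqref{eq:bounds}. We thus have a
morphism $U_{\mathrm{red}}\to\cG\times_{\cM}S$. By hypothesis, the target
has dimension at most $\rho_{\sL}+e$ at the image of $z$. The fiber through
$z$ lies in $W_1\times\dots\times W_k$, which has dimension at most $k^2$ by
Lemma \ref{lem:fiber}. Therefore
\begin{equation}\label{eq:upper}
\dim_zZ_0\leq\delta.
\end{equation}

By Proposition \ref{prop:lower}, some irreducible component $Z'$ of $Z$
through $z$ has dimension at least $\dim B+\delta$. By \eqref{eq:upper} and
the theorem on fiber dimension, $Z'$ dominates $B$ and has dimension exactly
$\dim B+\delta$.

Where $t\neq0$, every twist $\tE(h_i)$ is equal to $\tE$. Let
$Z''\subseteq Z'$ be the open set of points which lie on no other component
of $Z$, at which $t\neq0$, and at which the $k$ sections are linearly
independent. To see that $Z''$ is nonempty, let $h$ be the coordinatewise
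maximum of the $h_i$. Since $h_i^1=0$ for all $i$, the maps
$\tE(h_i)\to\tE(h)$ preserve aspects on $Y_1$. The images of the $k$
sections in $\tE(h)$ are therefore independent at $z$, and hence on a dense
open subset of $Z'$.

For general $q\in B$, the fiber $Z''_q$ is now a nonempty open subset of
$Z_q$ of pure dimension $\delta$. Taking the span of the sections maps it to
the stack of $\fg^k_{2,d}$s on $\cX_q$ with determinant $\sL_q$. This map
forgets only a basis and a lift to $S$, so it is smooth of relative
dimension $k^2+e$. Its image is a nonempty open substack of pure dimension
$\rho_{\sL}$. By Lemma \ref{lem:family} (ii), the pairs $(\cX_q,R_q)$ so
obtained fill a dense open subset of the irreducible stack of such pairs.
The special line bundles of degree $d$ on a smooth curve $X$ are exactly the
$\omega_X(-D)$ with $D$ effective of degree $2g-2-d$, so the first assertion
follows.

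It remains to treat stability. This follows from the openness result in
Proposition 1.4 of \cite{Os3}, but we include the standard argument. Suppose
that $\sE$ is $\ell$-stable. Stability is open on smooth curves, so it
suffices to find one point of $Z''$ with stable bundle, and then shrink
$Z''$. If there is none, choose a smooth connected pointed curve
$(T,o)\to(Z',z)$ whose image meets $Z''$. After a finite cover of $T$, the
bundle on the generic fiber has a line subbundle of Euler characteristic at
least $\chi/2$. Extend it over $\sO_{T,o}$ to a subsheaf $\sF\subseteq\tE$
with flat quotient. Then $\sF_o$ is a subsheaf of $\sE$ with the same Euler
characteristic. It has rank $1$ on each $Y_v$, because the local ring of
$\cX_T$ at the generic point of $Y_v$ is a discrete valuation ring. This
contradicts $\ell$-stability. For semistability, replace ``at least
$\chi/2$'' by ``greater than $\chi/2$.''
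\end{proof}

\section{Further discussion}\label{sec:discussion}

We first compare our hypothesis with the one used in the original proof.

\begin{rem}\label{rem:linked}
The proof in \cite{OT2} begins by invoking its Theorem 7.12 to pass to a
simple linked linear series $(\sE,(V_w)_w)$ of determinant $\sL_0$, at which
the stack of such series has dimension $\rho_{\sL}$. The conclusions of
Theorem \ref{thm:main} follow from this hypothesis by the argument above.

Indeed, simplicity means that there are sections $s_i\in V_{w_i}$ of twists
$\sE(h_i)$ whose images form a basis of every $V_w$. We may normalize so
that $h_i^1=0$. The vanishing in \eqref{eq:bounds} makes restriction to
$Y_v$ injective on sections in the multidegree concentrated on $Y_v$. Hence
the aspects $s_1^v,\dots,s_k^v$ are independent, and Proposition
\ref{prop:lower} applies. Nearby points of $Z_0$ again generate linked
linear series, and those over $p$ which generate the given one lie in the
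$k^2$-dimensional space $\prod_iV_{w_i}$. This gives \eqref{eq:upper}, and
the rest of the proof is unchanged.
\end{rem}

We next locate the only possible obstacle to matching. Fix bases satisfying
(I) of Definition \ref{def:frame}. A \textbf{run} is an index $i$ together
with a maximal interval of nodes $N_u,\dots,N_w$ at which $a^v_i=a^v_{i+1}$.
For $u<v\leq w$, the leading coefficients of $s_i^v$ and $s_{i+1}^v$ form
bases of both $\sE|_{N_{v-1}}$ and $\sE|_{N_v}$, and we use them to identify
these planes. Call the run \textbf{bad} if $u>1$, $w<n-1$, and the leading
coefficient of $s^u_{i+1}$ at $N_u$ is then proportional to that of
$s_i^{w+1}$ at $N_w$.

\begin{prop}\label{prop:runs}
If there is no bad run, the series has an adapted frame. In particular, the
matching condition can always be achieved when $n\leq3$.
\end{prop}

\begin{proof}
An order occurs at most twice at any node. If it occurs once, the two
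leading coefficients are proportional by \eqref{eq:refined}. Given a run,
choose a basis $(\xi_i,\xi_{i+1})$ of its plane, with $\xi_{i+1}$ the
leading coefficient of $s^u_{i+1}$ if $u>1$, and with $\xi_i$ that of
$s_i^{w+1}$ if $w<n-1$. This is possible because the run is not bad.

We can give the two sections these directions throughout the run. On $Y_u$
with $u>1$, add a multiple of $s^u_{i+1}$ to $s^u_i$. On $Y_{w+1}$ with
$w<n-1$, add a multiple of $s_i^{w+1}$ to $s_{i+1}^{w+1}$. On the other
components meeting the run, any change of basis of the pair is allowed.
These operations preserve (I) and all leading coefficients outside the run.
After treating every run, rescale along the chain.
\end{proof}

\begin{rem}
A bad run can often be removed by varying the gluing at $N_u$, which is
constrained only by the determinant and by the lines coming from nonrepeated
orders. This works if there are at most two such lines and neither is the
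leading direction of $s^u_{i+1}$. Since local dimension is upper
semicontinuous, Theorem \ref{thm:main} can be applied to a general such
deformation. For instance, in the family of Proposition 8.6 of \cite{OT2},
all orders are repeated at the first node of each run. We do not go through
the other explicit families of \cite{OT2} and \cite{Zh} here.
\end{rem}

\begin{rem}
Proposition \ref{prop:example} contradicts the semistable and stable
assertions of Theorem 1.1 of \cite{OT2} under the componentwise definition.
We do not know whether the remaining assertion, which allows unstable
bundles, holds under that definition. It cannot be proved by smoothing the
given series, since any smoothing of our example would be stable.
\end{rem}

\appendix

\section{An example}\label{app:example}

We work over $\CC$. We use the Brill-Noether theorem \cite{GH}: on a general
curve of genus $\gamma$, the locus $W^r_a$ of line bundles of degree $a$
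with at least $r+1$ sections has dimension at most
$\gamma-(r+1)(\gamma-a+r)$, and is empty if this number is negative.

\begin{ex}\label{ex:main}
Let $Y_1$ and $Y_3$ be rational, let $Y_4$ be elliptic, and let $Y_2=C$ be a
general curve of genus $g-1$ with general points $P=P_2$ and $Q=Q_2$. Let
$R_0$ be a general effective divisor of degree $g-2$ on $C$, so that
$\sL_0=\omega_{X_0}(-R_0)$ has degree $g$. We construct bases with the
following orders, those at $P_v$ on the left and those at $Q_v$ on the
right.
$$\begin{array}{rr|rr|rr|rr}
\multicolumn{2}{c|}{Y_1}&\multicolumn{2}{c|}{Y_2}&
\multicolumn{2}{c|}{Y_3}&\multicolumn{2}{c}{Y_4}\\ \hline
 & 0 & 0 & 1 & -1 & 1 & -1 & \\
 & -1 & 1 & 0 & 0 & 0 & 0 & \\
 & -3 & 3 & 0 & 0 & -1 & 1 &
\end{array}$$

On $Y_1$, take a coordinate $x$ vanishing at $Q_1$, the bundle
$\sO\oplus\sO(-3\cdot\infty)$, and the basis $(1,0)$, $(x^{-1},0)$,
$(0,x^{-3})$.

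On $C$, let $\sA=\omega_C(P+2Q-R_0)$, of degree $g+1$. This is a general
line bundle of its degree. Indeed, the theta divisor meets every translate
of $C$, so every class of degree $g-3$ is an effective divisor minus a
point. Thus $\sA$ is base point free and $h^0(\sA)=3$. None of $\sA(-3P)$,
$\sA(-3Q)$ and $\sA(-2P-Q)$ has a section, since each is obtained by
subtracting the general divisor $R_0$ from a line bundle with $g-2$
sections. Hence $H^0(\sA)$ has a basis $f_1,f_2,f_3$ with orders $2,1,0$ at
$P$, such that $f_1(Q)\neq0$, while $f_2$ and $f_3$ vanish at $Q$, at least
one of them simply. Define $\sE'$ by
$$0\to\sA^{-1}\xrightarrow{(f_1,f_2,f_3)}\sO_C^{\oplus3}\to\sE'\to0,$$
and let $s_1,s_2,s_3$ be the images of the standard basis, so that
$\sum f_is_i=0$. Let $\sE|_C$ agree with $\sE'$ away from $P$ and have local
basis $s_1,y^{-3}s_3$ at $P$, where $y$ is a local parameter. The relation
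$\sum f_is_i=0$ shows that the $s_i$ have the orders in the table, and that
$s_1$ and $s_2$ have the same leading direction at $P$, different from that
of $s_3$. It also shows that $\sE'\subseteq\sE|_C$ and
$\det\sE|_C=\sA(2P)$.

On $Y_3$, take a coordinate $\zeta$ with $P_3=0$ and $Q_3=\infty$, the
trivial bundle with constant basis $\xi,\eta$, and the sections
$\zeta^{-1}\xi$, $\xi$, $\eta+\zeta\xi$. All three have leading direction
$\xi$ at $Q_3$.

On $Y_4$, take $\sM\oplus\sM^{-1}$, where $\deg\sM=2$ and
$\sM\not\cong\sO(2P_4)$, and let $V^4=H^0(\sM(P_4))$. All leading directions
at $P_4$ lie in $\sM$.

For $c=(0,2,1,0)$, the twisted determinants of these four bundles are the
restrictions of $\sL_0$. Once we fix such isomorphisms, the compatible
gluings at each node form a torsor under $\SL_2$. Condition
\eqref{eq:refined} asks that the gluing match two distinct lines at $N_1$,
one line at $N_2$, and one line at $N_3$. We choose any such gluings.
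Finally, take $\alpha_v=(v-1)m$, $\beta_v=(4-v)m$ and $b=4m$. Then
\eqref{eq:bounds} holds for large $m$, because $\sE^v(-(b+1)N)$ is the twist
of $\sE|_{Y_v}$ by a divisor of degree $-m-1$. We obtain a refined limit
linear series with bases satisfying (I) of Definition \ref{def:frame}.
\end{ex}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Here $\chi=2-g$, so $\rho_{\sL}=-3$. We first compute the dimension of $\cG$
at the series of Example \ref{ex:main} by describing all nearby series.
These have the same vanishing sequences. Automorphisms below are required to
preserve the determinant.

On $Y_1$, the bundle has a nonzero regular section, so it remains
$\sO\oplus\sO(-3)$, with a $5$-dimensional automorphism group. The space
$V^1$ contains $(1,0)$ and $(x^{-1},0)$, which span the sections of order at
least $-1$. It lies in the $5$-dimensional space of sections of order at
least $-3$, so it varies in an open subset of $\PP^2$. The contribution is
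$2-5=-3$.

On $C$, the sections of orders $0$ and $1$ at $P$ must then have the same
leading direction. All wedge products of elements of $V^2$ therefore vanish
twice at $P$, giving a map $\bigwedge^2V^2\to H^0(\sA)$. This is an
isomorphism in the example, and hence nearby. So $V^2$ generates the bundle
away from $P$. The subsheaf it generates is $\sE'$, with its given space of
sections, because the relation among three sections of a rank-$2$ bundle has
their wedge products as coefficients. The section of order $3$ has all its
wedge products in $H^0(\sA(-P))$, so it vanishes at $P$ in $\sE'$ and is a
multiple of $s_3$. The bundle thus contains $\sE'$ and $y^{-3}s_3$, and by
degree it equals $\sE|_C$. An automorphism preserving $V^2$ acts trivially
on $\bigwedge^2V^2$, so it is $\pm1$. The contribution is $0$.

On $Y_4$, the wedge product of the sections of orders $0$ and $1$ is a
regular function vanishing at $P_4$, hence zero. These sections therefore
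lie in a line subbundle $\sM'$ of degree at least $2$, and the degree is
exactly $2$ by semicontinuity. The bundle splits as $\sM'\oplus\sM'^{-1}$,
and $V^4=H^0(\sM'(P_4))$. There is one modulus and a $5$-dimensional
automorphism group, so the contribution is $-4$.

On $Y_3$, the bundle remains trivial, and $V^3$ consists of Laurent
polynomials with exponents between $-1$ and $1$. By the previous paragraph,
all leading directions at $Q_3$ are spanned by one vector $\xi'$. The
section of order $1$ at $Q_3$ is $\zeta^{-1}\xi'$. Since the order $-1$
occurs only once at $P_3$, every coefficient of $\zeta^{-1}$ is a multiple
of $\xi'$. It follows that $V^3$ is spanned by $\zeta^{-1}\xi'$, $\xi'$ and
$\eta'+\zeta\xi'$ for a basis $\xi',\eta'$. This basis is determined up to a
common scalar and up to adding a multiple of $\xi'$ to $\eta'$. The
contribution is $2-3=-1$.

All of these choices can be glued, and the gluings at the three nodes depend
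on $1$, $2$ and $2$ parameters. The dimension of $\cG$ at our point is
therefore
$$(-3+0-4-1)+(1+2+2)=-3.$$

We next check $\ell$-stability. Let $\sQ$ be a quotient line bundle of
$\sE'$, of degree $a$. The kernel of $V^2\to H^0(\sQ)$ has dimension at most
$1$, since $\bigwedge^2V^2\to H^0(\sA)$ is injective. If the kernel is zero,
then $W^2_a$ is nonempty, so $a\geq2(g-1)/3$. Otherwise
$\sA\otimes\sQ^{-1}$ is effective, so $\sA$ lies in $W^1_a+W^0_{g+1-a}$.
This locus has dimension at most $(2a-g-1)+(g+1-a)=a$, and $\sA$ is general,
so $a\geq g-1$. It follows that every quotient line bundle of $\sE|_C$ has
degree at least $2(g-1)/3$. As $\deg\sE|_C=g+3$, every line subbundle of
$\sE|_C$ has Euler characteristic at most $5-2(g-1)/3$. The corresponding
bounds on $Y_1$, $Y_3$ and $Y_4$ are $1$, $1$ and $2$. A subsheaf
$\sF\subseteq\sE$ of rank $1$ on every component embeds, with cokernel of
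finite length, in a direct sum of line subbundles of the $\sE|_{Y_v}$. Hence
for $g\geq53$,
$$\chi(\sF)\leq9-\frac{2(g-1)}{3}<1-\frac g2=\frac{\chi}{2}.$$

Finally, let $X$ be a general curve of genus $g$, and let $\sL$ be a general
special line bundle of degree $g$ on $X$, so that $h^0(\sL)=2$. For any
$\fg^3_{2,g}$ with determinant $\sL$ and space of sections $V$, the map
$\bigwedge^2V\to H^0(\sL)$ has a kernel. Every element of $\bigwedge^2V$ is
decomposable, so two independent sections lie in a line subbundle. This
subbundle has degree at least $g/2+1$, and the bundle is not semistable.
\end{proof}

\begin{rem}
The bad run in the example is at $N_2$, and is forced by the residue theorem.
The section $f_2$ lies in $H^0(\omega_C(Q-R_0))=H^0(\omega_C(-R_0))$, so it
vanishes twice at $Q$ as a section of $\sA$. Hence $s_3$ and $s_1$ have the
same leading direction at $Q$, and this direction must be glued to $\xi$.
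The third section on $Y_2$ is thus matched with the second section on $Y_3$.
The example was suggested by the global residue condition for limits of
differentials \cite{BCGGM}.
\end{rem}

\end{document}
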